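\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\def\Db{\mathrm{D^b}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\tD{\widetilde{\mathcal{D}}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\X{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\La{\Lambda}
\def\la{\lambda}
\def\Om{\Omega}
\def\Si{\Sigma}
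\def\De{\Delta}
\def\op{\mathrm{op}}
\def\xsimeq{\xrightarrow{\simeq}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Setup}[Thm]{Setting}
\newtheorem{Assum}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Crepant resolutions in class group rank two]{Non-commutative crepant resolutions of toric singularities with class group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14M25, 13C14, 16E35, 16S38, 14F08}
\keywords{Non-commutative crepant resolution, toric singularity, tilting object, silting reduction, cluster tilting, window subcategory, zonotope}

\begin{document}
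\begin{abstract}
Van den Bergh conjectured that every Gorenstein toric singularity has a non-commutative crepant resolution. We prove this in all dimensions when the divisor class group has rank two, the first rank in which sums of divisorial ideals do not always suffice. More generally, we prove it for class groups of any rank provided that the weights of the Cox ring are quasi-symmetric outside a plane. The resolutions are endomorphism rings of tilting objects on Calabi-Yau toric stacks, which we obtain from a filtration of the derived category whose subquotients have silting objects. For isolated singularities they give cluster tilting objects in the singularity category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $R$ be a Gorenstein normal domain. A {\it non-commutative crepant resolution} (NCCR) of $R$ \cite{V04} is an algebra
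\[ \La=\End_R(M), \]
with $M$ a non-zero finitely generated reflexive module, which has finite global dimension and is maximal Cohen-Macaulay over $R$. Such algebras connect birational geometry with representation theory. They are expected to be derived equivalent to crepant resolutions of $\Spec R$, and for an isolated singularity of dimension $d$ the generators $M$ giving an NCCR are exactly the $(d-1)$-cluster tilting modules \cite{Iy07}.

Toric singularities supply many of the examples in this theory. For Gorenstein Veronese subrings of polynomial rings and for a Segre product, Hanihara \cite{Ha} identifies the singularity category with a folded cluster category, and does so compatibly with cluster tilting objects. For these rings a cluster tilting module was already available, in the form of a sum of divisorial ideals. For a general toric singularity its existence is the basic open problem.

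\begin{Conj}[{\cite[Conjecture 3.7]{V23}}]\label{conj}
Every Gorenstein toric singularity has an NCCR.
\end{Conj}

Throughout, $k$ is an algebraically closed field of characteristic $0$, and a {\it toric singularity} is the coordinate ring $R$ of a normal affine toric variety over $k$ without torus factors. It is the degree $0$ part of its Cox ring $k[x_1,\ldots,x_N]$, which is graded by the class group $\Cl(R)$, and $N=\dim R+\rank\Cl(R)$. We call the degrees $\beta_1,\ldots,\beta_N$ of the variables the {\it weights}. The ring $R$ is Gorenstein if and only if they add up to $0$. They are {\it quasi-symmetric} \cite{SV17} if, for each line through the origin in $\Cl(R)\otimes\R$, the weights on that line add up to $0$.

The dimension and the rank are thus the two parameters of the problem. Conjecture \ref{conj} is known in the following general situations.
\begin{enumerate}
\item $\dim R\leq3$ \cite{Br,IU,SV20b}, and more generally when a crepant resolution by a toric GIT quotient stack has fibers of dimension at most one \cite{SV20a}.
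\item $\rank\Cl(R)\leq1$ \cite{V04,To,MS}, and more generally when the weights are quasi-symmetric \cite{SV17,HS}.
\end{enumerate}
In rank two it is known for particular families, such as Segre products and Hibi rings \cite{HiN,Na} and the section rings of certain vector bundles over toric stacks \cite{HaN}. We refer to \cite{HaN} for a recent list of results.

In (2) and in these families the module $M$ is a sum of divisorial ideals. This cannot be achieved in general: \v{S}penko and Van den Bergh found a Gorenstein toric singularity with class group $\Z^2$ for which no such sum gives an NCCR \cite[\S10.1]{SV17}. They later resolved it by taking universal extensions of line bundles \cite{SV20a}. That method relies on the vanishing of $\Ext^{\geq2}$ between line bundles, which holds when the fibers are curves. In rank two the fibers can have any dimension.

\subsection{Results}
Our first result settles \ref{conj} in rank two.

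\begin{Thm}[=\ref{rank2}]\label{irank2}
Every Gorenstein toric singularity $R$ with $\rank\Cl(R)\leq2$ has an NCCR.
\end{Thm}
Equivalently, the conjecture holds for the cone over any $n$-dimensional lattice polytope with at most $n+3$ vertices. There is no condition on the dimension, on the singular locus, or on the torsion of the class group.

We deduce this from a theorem which allows any rank. Call a line through the origin in $\Cl(R)\otimes\R$ {\it unbalanced} if the weights on it have non-zero sum, and define the {\it defect} of $R$ as the dimension of the span of the unbalanced lines. Defect $0$ means quasi-symmetry, and defect $1$ does not occur for Gorenstein rings. So defect $2$ is the first case beyond \cite{SV17,HS}.

\begin{Thm}[=\ref{main}]\label{imain}
Let $R$ be a Gorenstein toric singularity of defect at most $2$. Then there is a crepant resolution $\X\to\Spec R$ by a smooth toric Deligne-Mumford stack with the following properties.
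\begin{enumerate}
\item $\Db(\coh\X)$ has a tilting object $T$ containing $\cO_\X$ as a direct summand.
\item $M=\Hom_\X(\cO_\X,T)$ is a maximal Cohen-Macaulay $R$-module containing $R$ as a direct summand, and $\La=\End_R(M)$ is an NCCR of $R$.
\item We have $\La\simeq\End_\X(T)$, and hence $\Db(\coh\X)\simeq\Db(\md\La)$.
\end{enumerate}
\end{Thm}

This provides cluster tilting objects for a class of singularity categories in which divisorial ideals are not known to suffice.
\begin{Cor}[=\ref{ct}]
Let $R$ be a Gorenstein toric isolated singularity of dimension $d\geq3$ with $\rank\Cl(R)\leq2$, and let $\widehat{R}$ be its completion at the torus fixed point. Then $\CM\widehat{R}$ and $\sg\widehat{R}$ have a $(d-1)$-cluster tilting object.
\end{Cor}

\medskip

Let us explain how $T$ is found. Since $\X$ is Calabi-Yau over $R$, every silting object on $\X$ is tilting, and silting objects can be glued along Verdier quotients by the silting reduction of Iyama and Yang \cite{IY}. So we do not need line bundles without higher extensions on $\X$. It is enough that the higher extensions vanish modulo the line bundles chosen earlier, and we show that this can be arranged.

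\begin{Thm}[=\ref{filt}]\label{ifilt}
In the case of defect $2$, there are polytopes $\De^0\subset\De^1\subset\cdots$ in $\Cl(R)\otimes\R$ with the following property. Let $Q_n$ be the sum of the line bundles on $\X$ indexed by the classes in $\De^n$, and put $Q_{-1}=0$. Then $Q_n$ is silting in $\thick Q_n/\thick Q_{n-1}$ for all $n\geq0$, and the $Q_n$ together generate $\Db(\coh\X)$.
\end{Thm}

The polytope $\De^0$ is the half zonotope which solves the quasi-symmetric case. When it is enlarged, higher extensions appear, coming from local cohomology along the unstable strata. They disappear in the quotient as long as the structure sheaves of the responsible strata are generated by the line bundles we have divided out. We prove that these sheaves are generated by the lattice points of certain auxiliary zonotopes (\ref{gen}). The main difficulty is that a zonotope needed for one stratum may be too wide for another. We show that the widths of all these zonotopes are governed by one piecewise linear function of one variable (\ref{width}). The construction in F.~Riesz's rising sun lemma \cite{Ri}, applied to this function, then gives an order of growth in which every zonotope fits at the moment it is needed.

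Besides \cite{IY}, the proof uses the window theorem of Halpern-Leistner and Ballard-Favero-Katzarkov \cite{HL,BFK}, and the magic window theorem of Halpern-Leistner and Sam \cite{HS}, which builds on \cite{SV17}. The idea of moving a polytope in general position so that lattice points cross one facet at a time goes back at least to \cite{BH}. Our argument uses that the lines in a plane form a one-parameter family, and we do not prove \ref{conj} in defect $3$ or more.

\section{Silting objects on Calabi-Yau toric stacks}\label{silting}
In this section we fix the notation and reduce the existence of an NCCR to that of a filtration of the derived category.

\begin{Setup}\label{setup}
Let $L$ be an abelian group generated by elements $\beta_1,\ldots,\beta_N$, called the {\it weights}, such that $\beta_1+\cdots+\beta_N=0$. We grade $S=k[x_1,\ldots,x_N]$ by $\deg x_l=\beta_l$ and put
\[ R=S_0,\qquad V=\Spec S,\qquad G=\Hom(L,k^\times),\qquad L_\R=L\otimes\R. \]
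\end{Setup}
The ring $R$ is a toric singularity. It is Gorenstein since its canonical module is generated by $x_1\cdots x_N$. Conversely, every Gorenstein toric singularity arises in this way with $L=\Cl(R)$, see \cite[Chapter 5]{CLS}. We denote an element of $L$ and its image in $L_\R$ by the same letter. Quasi-symmetry, unbalanced lines and the defect are defined in $L_\R$ as in the introduction.

A {\it wall} is a hyperplane of $L_\R$ spanned by weights, and a {\it normal} is a rational linear form whose kernel is a wall. We will use the following elementary fact. Let $C$ be a cone generated by some of the vectors $\pm\beta_l$, and let $\theta\in L_\R$ lie on no wall. Then
\begin{equation}\label{sep}
\theta\notin C\iff\text{there is a normal $\kappa$ with $\kappa|_C\geq0$ and $\kappa(\theta)<0$.}
\end{equation}
Indeed, either $C$ has full dimension and its facets span walls, or $C$ lies in a wall.

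For $v\in V$ let $C_v\subset L_\R$ be the cone generated by the $\beta_l$ with $x_l(v)\neq0$. By an open subset $U\subset V$ we always mean one which is stable under $(k^\times)^N$, and we write
\[ \D(U)=\Db(\coh[U/G]). \]
For $\chi\in L$ let $P_\chi$ be the free module $S(-\chi)$ generated in degree $\chi$, or its restriction to $U$. These line bundles generate $\D(U)$ as a thick subcategory, since coherent sheaves extend to $[V/G]$ and $S$ is regular. For $\Om\subset L_\R$ we put
\[ \T_U(\Om)=\thick\{P_\chi\mid\chi\in L\text{ maps into }\Om\}\subset\D(U), \]
and when $\Om$ is bounded we denote by $P_\Om$ the direct sum of these finitely many $P_\chi$.

Now let $\theta\in L_\R$ lie on no wall, and consider the semistable locus and the quotient stack
\[ U=V^{\mathrm{ss}}(\theta)=\{v\in V\mid\theta\in C_v\},\qquad\X=\X_\theta=[U/G]. \]
Then $\X$ is a smooth separated Deligne-Mumford stack whose coarse moduli space is projective and birational over $\Spec R$ \cite[Chapter 14]{CLS}. Any $N-1$ of the weights generate $L$, so the stabilizers are trivial in codimension one. Therefore $\pi\colon\X\to\Spec R$ is an isomorphism outside a closed subset of $\Spec R$ of codimension at least two. By properness, $\bigoplus_{n}\Hom_\X(F,F'[n])$ is a finitely generated $R$-module for $F,F'\in\D(U)$. Finally, both $\omega_\X$ and $\omega_R$ are trivial, so $\pi$ is crepant and Grothendieck duality (\cite{Ni}, see also \cite{SV20a}) gives
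\begin{equation}\label{dual}
\RHom_R(\RHom_\X(F,F'),R)\simeq\RHom_\X(F',F).
\end{equation}

Recall that an object $T$ of a triangulated category $\C$ is {\it presilting} if $\Hom_\C(T,T[n])=0$ for all $n>0$, and {\it silting} if in addition $\thick T=\C$. It is {\it tilting} if it is silting and the vanishing also holds for $n<0$. Our criterion is the following.

\begin{Prop}\label{crit}
Let $\X=\X_\theta$ be as above. Let $0=\C_{-1}\subset\C_0\subset\C_1\subset\cdots$ be thick subcategories with union $\Db(\coh\X)$ such that each $\C_n/\C_{n-1}$ has a silting object.
\begin{enumerate}
\item Every silting object of $\C_0$ is a direct summand of a tilting object $T\in\Db(\coh\X)$.
\item $\La=\End_\X(T)$ is maximal Cohen-Macaulay over $R$ and has finite global dimension, and we have $\Db(\coh\X)\simeq\Db(\md\La)$.
\item If $\cO_\X$ is a direct summand of $T$, then $M=\Hom_\X(\cO_\X,T)$ is maximal Cohen-Macaulay, contains $R$ as a direct summand, and satisfies $\End_R(M)\simeq\La$. Thus $\La$ is an NCCR of $R$.
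\end{enumerate}
\end{Prop}

The ingredients are standard. The first is silting reduction.
\begin{Thm}[{\cite[Theorem 3.7]{IY}}]\label{IY}
Let $\C$ be an $R$-linear triangulated category such that $\bigoplus_n\Hom_\C(F,F'[n])$ is a finitely generated $R$-module for all $F,F'\in\C$, and let $P\in\C$ be presilting. Then the quotient functor induces a bijection from the (pre)silting subcategories of $\C$ containing $P$ to the (pre)silting subcategories of $\C/\thick P$.
\end{Thm}
The hypotheses in \cite{IY} are the existence of $(\add P)$-approximations and the vanishing of $\Hom(F,P[n])$ and $\Hom(P,F[n])$ for $n\gg0$. Both follow from our finiteness assumption.

\begin{Lem}\label{fin}
The category $\Db(\coh\X)$ is generated by finitely many $P_\chi$.
\end{Lem}
\begin{proof}
	Choose $\gamma_1,\ldots,\gamma_r\in L$ which form a basis of $L_\R$ and are separated from $\theta$ by no wall, nor lie on one. Replacing them by multiples, we find $n$ such that each $S_{\gamma_i}$ contains $n$ elements without common zeros on $U$. Their Koszul complexes give exact sequences
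	\[ 0\to P_{\chi+n\gamma_i}\to P_{\chi+(n-1)\gamma_i}^{\oplus n}\to\cdots\to P_{\chi+\gamma_i}^{\oplus n}\to P_\chi\to0 \]
	on $\X$. Hence it suffices to take $\chi=\chi_0+\sum_in_i\gamma_i$, where $0\leq n_i<n$ and $\chi_0$ runs through representatives of the finite group $L/\sum_i\Z\gamma_i$.
\end{proof}

\begin{proof}[Proof of \ref{crit}]
	(1)  Suppose that $T_{n-1}$ is a silting object of $\C_{n-1}$. By \ref{IY} it lies in a silting subcategory of $\C_n$. Since $\C_n$ is generated by one object, finitely many objects of this subcategory generate $\C_n$. So $T_{n-1}$ is a direct summand of a silting object $T_n\in\C_n$. By \ref{fin} we reach a silting object $T$ of $\Db(\coh\X)$ after finitely many steps.

	The complex $\RHom_\X(T,T)$ has cohomology in degrees $\leq0$, so its derived $R$-dual has cohomology in degrees $\geq0$. The two are isomorphic by \eqref{dual}, so $T$ is tilting. This is the same argument as for symmetric algebras \cite{AI}.

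	(2)  Now \eqref{dual} reads $\RHom_R(\La,R)\simeq\La$, so $\La$ is maximal Cohen-Macaulay. Also we have $\Db(\coh\X)\simeq\per\La$. The category $\Db(\coh(\X\times\X))$ is generated by the $P_\chi\boxtimes P_{\chi'}$, so $T^\vee\boxtimes T$ is a tilting object in it, with endomorphism ring $\La^\op\otimes_k\La$. The diagonal of $\X$ is a finite morphism, so the push-forward of $\cO_\X$ along it is coherent. By adjunction, this sheaf corresponds to the bimodule $\La$. Therefore $\La$ is a perfect bimodule, and so has finite global dimension.

	(3)  The complex $\RHom_\X(\cO_\X,T)$ is a direct summand of $\La$. So it equals $M$ and is maximal Cohen-Macaulay, and it contains $\End_\X(\cO_\X)=R$ as a direct summand. Over the open set where $\pi$ is an isomorphism, $T$ is the sheaf associated with $M$. Thus the natural map $\La\to\End_R(M)$ between reflexive modules is an isomorphism in codimension one, hence an isomorphism.
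\end{proof}

\section{Window subcategories}\label{windows}
We put two known theorems into the form we need. Along with $\D(U)$ we use the bounded derived category $\tD(U)$ of $(k^\times)^N$-equivariant coherent sheaves on $U$. Everything in this section holds for $\tD$ as well, when $P_\chi$ is replaced by all of its $\Z^N$-graded lifts. The only purpose of the finer grading is that objects of $\tD(V)$ have minimal free resolutions.

For a non-zero rational linear form $\la$ on $L_\R$ we put
\[ V_\la=\{x_l=0\text{ if }\la(\beta_l)<0\},\qquad V^\la=\{x_l=0\text{ if }\la(\beta_l)\neq0\},\qquad\eta_\la=\frac12\sum_{l=1}^N|\la(\beta_l)|, \]
and denote by $q\colon V_\la\to V^\la$ the projection. Note that $v\in V_\la$ if and only if $\la|_{C_v}\geq0$, and that $-\eta_\la$ is the sum of the negative numbers among the $\la(\beta_l)$.

The coordinates of $V^\la$ have degrees in the kernel of $\la$, so equivariant sheaves on $U\cap V^\la$ decompose according to the value of $\la$ on the degree. For $F\in\D(U)$ we denote by
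\[ \wt_\la(F)\subset\la(L) \]
the set of values which occur in the derived restriction of $F$ to $U\cap V^\la$. For example $\wt_\la(P_\chi)\subset\{\la(\chi)\}$. By the Koszul resolution, the sheaf $K_\la(\chi):=P_\chi\otimes\cO_{V_\la}$ satisfies
\begin{equation}\label{wtK}
\wt_\la(K_\la(\chi))\subset[\la(\chi)-\eta_\la,\la(\chi)].
\end{equation}
For an interval $J\subset\R$ we define thick subcategories $\E_\la(U,J)\subset\D_\la(U,J)$ of $\D(U)$ by
\begin{align*}
\D_\la(U,J)&=\{F\in\D(U)\mid\wt_\la(F)\subset J\},\\
\E_\la(U,J)&=\thick\{K_\la(\chi)\mid[\la(\chi)-\eta_\la,\la(\chi)]\subset J\}.
\end{align*}
We write $|J|$ for the length of $J$.

\begin{Prop}[\cite{HL,BFK}]\label{window}
Suppose that $U\cap V_\la=q^{-1}(U\cap V^\la)$, and let $J$ be a bounded closed interval with $|J|\geq\eta_\la$. Then restriction induces an equivalence
\[ \D_\la(U,J)/\E_\la(U,J)\xsimeq\D(U\setminus V_\la). \]
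\end{Prop}
\begin{proof}
	Write $\eta=\eta_\la$ and $Z=U\cap V^\la$. There is nothing to prove if $Z$ is empty. Otherwise the hypothesis says that $U\cap V_\la$ is a closed Kempf-Ness stratum in the smooth variety $U$. For $w\in\la(L)$ let $\E_w\subset\D(U)$ consist of the push-forwards of the objects $q^\ast F$, where $F$ is a complex on $[Z/G]$ of pure weight $w$. Choose $c$ with $[c-\eta,c]\subset J$. By \cite[Theorem 2.10, Amplification 2.11]{HL}, the category $\W=\D_\la(U,(c-\eta,c])$ restricts equivalently to $\D(U\setminus V_\la)$, and $\D(U)$ has a semi-orthogonal decomposition which consists of the $\E_w$ with $w>c$, followed by $\W$, followed by the $\E_w$ with $w\leq c$.

	The category $\E_w$ is generated by the $K_\la(\chi)$ with $\la(\chi)=w$. By the Koszul resolution, each of its non-zero objects has largest weight $w$ and smallest weight $w-\eta$. Let $F\in\D_\la(U,J)$. If $w>c$ is the largest index for which $F$ has a non-zero component in $\E_w$, then all the other components have weights less than $w$, so $w\in\wt_\la(F)\subset J$. In the same way, if $w\leq c$ is the smallest such index, then $w-\eta\in J$. Hence $\D_\la(U,J)$ has a semi-orthogonal decomposition into $\W$ and those $\E_w$ with $[w-\eta,w]\subset J$. Its quotient by the latter components is $\W$.
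\end{proof}

The second result concerns quasi-symmetric representations.
\begin{Prop}[{\cite[Theorem 1.2]{HS}}]\label{magic}
Let a diagonalizable group $B$ act linearly on an affine space $W$, and let $B'\subset B$ be a subtorus with character lattice $L'$. Assume the following.
\begin{itemize}
\item The degrees $\gamma_l\in L'$ of the coordinates of $W$ span $L'_\R$ and are quasi-symmetric.
\item $\nabla\subset L'_\R$ is a translate of $\sum_l[0,\frac12]\gamma_l$ whose boundary does not meet $L'$.
\item $\theta\in L'_\R$ lies on no hyperplane spanned by some of the $\gamma_l$.
\end{itemize}
Let $W^{\mathrm{ss}}$ be the $\theta$-semistable locus for $B'$. Consider the line bundles on $[W/B]$ given by the characters of $B$ whose restriction to $B'$ lies in $\nabla$. Then the thick subcategory they generate restricts equivalently to $\Db(\coh[W^{\mathrm{ss}}/B])$.
\end{Prop}
\begin{proof}
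	The cited theorem is the case $B=B'$. In general, the complex of $B'$-equivariant morphisms from a line bundle to a $B$-equivariant complex is the direct sum of the complexes of $B$-equivariant morphisms from its twists by the characters of $B/B'$. Our set of line bundles is stable under these twists, so the functor is fully faithful. For the same reason, a complex of quasi-coherent sheaves on $[W^{\mathrm{ss}}/B]$ which is right orthogonal to these line bundles is zero. They are therefore compact generators, and so generate $\Db(\coh[W^{\mathrm{ss}}/B])$ as a thick subcategory \cite{Ne}. The source of the functor is idempotent complete, so it is an equivalence.
\end{proof}

We call $\zeta\in L_\R$ {\it irrational} if $\la(\zeta)\notin\Q$ for every non-zero rational linear form $\la$. Such points are dense. From now on we fix one, and put
\begin{equation}\label{Delta}
\De=\zeta+\sum_{l=1}^N[-\tfrac14,\tfrac14]\beta_l=\{y\in L_\R\mid|\kappa(y-\zeta)|\leq\tfrac12\eta_\kappa\text{ for all normals }\kappa\}.
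\end{equation}

\section{Subcategories generated by zonotopes}\label{zono}
The purpose of this section is to prove \ref{gen}, which shows that an object is generated by the lattice points of a suitable zonotope as soon as its weights allow it. We work in \ref{setup} under the following hypothesis.

\begin{Assum}\label{ass}
The unbalanced lines span a plane $E\subset L_\R$.
\end{Assum}
The lines not contained in $E$ are balanced, so the weights in $E$ add up to $0$ in $L_\R$.

\subsection{Chains of open subsets}
Let $H_1,\ldots,H_m$ be the walls which do not contain $E$. Each of them meets $E$ in a line. Every line in $E$ spanned by a weight arises in this way, as one sees by extending a basis of $E$ consisting of weights to such a basis of $L_\R$.

Take a weight $e_0$ which is a non-zero vector of $E$, and complete it to a rational basis $e_0,e_\infty$ of $E$. For $b\in\R$ put
\[ e(b)=e_0+be_\infty. \]
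We choose $e_\infty$ so that $H_j\cap E=\R e(b_j)$ with $b_j\geq0$ for all $j$. This holds whenever $e_\infty$ is close enough to $-e_0$. Let $\mu_b$ be the linear form on $E$ with $\mu_b(e(c))=b-c$ for all $c$, and let $\la_j$ be the normal of $H_j$ with $\la_j|_E=\mu_{b_j}$. The $b_j$ and $\la_j$ are rational. We abbreviate $\eta_j=\eta_{\la_j}$ and $\wt_j=\wt_{\la_j}$.

We write each weight which is a non-zero vector of $E$ as
\[ \beta_l=h_le(a_l),\qquad h_l,a_l\in\Q, \]
and let $A$ be the set of these $a_l$. Then $0\in A\subset\{b_1,\ldots,b_m\}$, and
\begin{equation}\label{sum}
\sum_lh_l=0,\qquad\sum_lh_la_l=0.
\end{equation}
Here and below, sums involving $h_l$ run over the weights which are non-zero vectors of $E$.

Next we order the walls. Choose a small general vector $\delta\in L_\R$, and put
\[ \theta(u)=\delta+e(u),\qquad u_j=b_j+\la_j(\delta),\qquad\text{so that}\quad\la_j(\theta(u))=u_j-u. \]
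We may assume that $\delta$ lies on no wall containing $E$, and after renumbering that
\[ u_1<\cdots<u_m,\qquad b_1\leq\cdots\leq b_m. \]
Thus $\theta(u_j)$ lies on $H_j$ and on no other wall, and $\theta(u)$ lies on no wall for the other values of $u$. Let $\theta_j$ denote any of the points $\theta(u)$ with $u_j<u<u_{j+1}$, where $u_{m+1}=\infty$.

\begin{Def}
For $a\in A$ let $j(a)$ be the largest $j$ with $b_j=a$. For $j(a)\leq j\leq m$ we put
\[ U^a_j=\{v\in V\mid\theta_j\in C_v+\R_{\geq0}e(a)\},\qquad U^a=U^a_{j(a)}. \]
\end{Def}
By \eqref{sep}, the complement of $U^a_j$ is the union of the $V_\kappa$ over the normals $\kappa$ with $\kappa(\theta_j)<0$ and $\kappa(e(a))\geq0$. The form $-\la_i$ is never among these, since $i>j\geq j(a)$ implies $b_i>a$. Therefore
\begin{equation}\label{compl}
V\setminus U^a_j=\bigcup_{i\leq j,\ b_i\geq a}V_{\la_i}\ \cup\bigcup_{\kappa|_E=0,\ \kappa(\delta)<0}V_\kappa,
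\end{equation}
where $\kappa$ runs through normals. In particular $U^a_j$ is open and does not depend on the choice of $\theta_j$.

Let $G_a\subset G$ be the subtorus whose character lattice is the image of $L$ in $L_\R/\R e(a)$.

\begin{Lem}\label{open}
Let $a\in A$ and $j(a)\leq j\leq m$.
\begin{enumerate}
\item\label{ss} $U^a$ is the semistable locus for $G_a$ with respect to the image of $\theta_j$. Its complement is the union of the $V_\kappa$ over the normals with $\kappa(e(a))=0$ and $\kappa(\theta_j)<0$, and for each of these $\kappa|_E$ is a non-negative multiple of $\mu_a$.
\item\label{incl} We have $U^0_j\subset U^a_j$ and $U^0_m=V^{\mathrm{ss}}(\theta_m)$.
\item\label{KN} If $j>j(a)$, then $U^a_j=U^a_{j-1}\setminus V_{\la_j}$, and the pair $(U^a_{j-1},\la_j)$ satisfies the hypothesis of \ref{window}.
\item\label{fixed} If $i>j$ or $b_i<a$, then $U^a\cap V^{\la_i}\subset U^a_j$.
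\end{enumerate}
\end{Lem}
\begin{proof}
	(\ref{ss})  The hyperplanes of $L_\R/\R e(a)$ spanned by images of weights are the images of the walls containing $e(a)$. So by \eqref{sep} the unstable locus for $G_a$ is the union in the statement. Up to positive scalars, the normals which occur are the $\la_i$ with $b_i=a$, and the $\kappa$ with $\kappa|_E=0$ and $\kappa(\delta)<0$. These are exactly the ones in \eqref{compl} for $U^a$.

	(\ref{incl})  Both assertions follow from \eqref{compl} and \eqref{sep}, since $b_i\geq0$ for all $i$.

	(\ref{KN})  The first assertion follows from \eqref{compl}. For the second, it is enough to prove that for $v\in V_{\la_j}$ we have
	\[ v\in U^a_{j-1}\iff\theta(u_j)\in C_{q(v)}, \]
	since the right-hand side depends only on $q(v)$. Put $C=C_v+\R_{\geq0}e(a)$. As $\la_j\geq0$ on $C_v$ and $\la_j(e(a))>0$, we have $C\cap H_j=C_{q(v)}$. If $v\in U^a_{j-1}$, then $C$ contains $\theta(u)$ for $u_{j-1}<u<u_j$, hence also $\theta(u_j)$. This gives one implication.

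	Conversely, let $\theta(u_j)\in C_{q(v)}$. This point lies on only one wall, so it lies in no subspace of codimension two spanned by weights. Hence it is an interior point of $C_{q(v)}$ in $H_j$. Then $C$ contains all points near $\theta(u_j)$ on which $\la_j$ is positive, in particular $\theta(u)$ for $u$ slightly smaller than $u_j$.

	(\ref{fixed})  Let $v\in U^a\cap V^{\la_i}$. By (\ref{ss}) we can write $\theta_j=c+te(a)$ with $c\in C_v\subset H_i$ and $t\in\R$. Applying $\la_i$ gives $\la_i(\theta_j)=t(b_i-a)$. The numbers $\la_i(\theta_j)$ and $b_i-a$ are both positive if $i>j$, and both negative if $b_i<a$. Therefore $t>0$.
\end{proof}

The first member of each chain is described by the quasi-symmetric theory.
\begin{Lem}\label{strip}
For $a\in A$, restriction gives an equivalence $\T_V(\De+\R e(a))\xsimeq\D(U^a)$. The same holds for $\tD$.
\end{Lem}
\begin{proof}
	In $L_\R/\R e(a)$, the weights from $E$ lie on a single line and add up to $0$. The other weights come from balanced lines. So $V$ is quasi-symmetric for $G_a$. The boundary of the image of $\De$ contains no lattice point because $\zeta$ is irrational. The assertion now follows from \ref{magic} and \ref{open}(\ref{ss}).
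\end{proof}

\subsection{A criterion for generation}
For $a\in A$ and a real number $t\geq0$, put $I(a)=\{l\mid\beta_l\in E,\ \mu_a(\beta_l)<0\}$ and
\[ \Si(a,t)=\zeta+\sum_{l\in I(a)}[-\tfrac12,\tfrac12]\beta_l+\sum_{\beta_l\notin E}[-\tfrac14,\tfrac14]\beta_l+[-\tfrac t2,\tfrac t2]e(a). \]
Compared with $\De$, we have kept only the weights of $E$ on one side of the line $\R e(a)$, doubled their segments, and added a segment along that line. Since the weights in $E$ add up to $0$, we have
\begin{equation}\label{same}
\Si(a,t)+\R e(a)=\De+\R e(a).
\end{equation}

\begin{Prop}\label{gen}
Let $\Si=\Si(a,t)$ and $j(a)\leq j\leq m$. Suppose that $|\la_i(\Si)|\geq\eta_i$ for all $j(a)<i\leq j$. Let $F\in\tD(U^a_j)$ satisfy
\[ \wt_i(F)\subset\la_i(\Si)\qquad\text{whenever $i>j$ or $b_i<a$.} \]
Then the image of $F$ in $\D(U^a_j)$ lies in $\T_{U^a_j}(\Si)$.
\end{Prop}

The key point is that a complex built on one facet of $\Si$ survives on $U^a$.
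\begin{Lem}\label{facet}
Let $\Phi$ be a facet of $\Si(a,t)-\R_{\geq0}e(a)$ which is parallel to a wall $H_i$ with $b_i\neq a$, and let $\tau\in\R$. Let $F'$ be a non-zero minimal bounded complex of finitely generated $\Z^N$-graded free modules on $V^{\la_i}$. If the degrees of all its generators map into $\Phi+\tau e(a)$, then the restriction of $F'$ to $U^a\cap V^{\la_i}$ is non-zero.
\end{Lem}
\begin{proof}
	Put $I'=\{l\in I(a)\mid\beta_l\in H_i\}$ and $I''=\{l\mid\beta_l\in H_i\setminus E\}$. Then $\Phi$ is a translate of
	\[ \sum_{l\in I'}[0,1]\beta_l+\sum_{l\in I''}[0,\tfrac12]\beta_l \]
	by a vector in $\zeta+L\otimes\Q+\R e(a)$. Let $V'\subset V^{\la_i}$ be the coordinate subspace with the coordinates $x_l$, $l\in I'\cup I''$. Let $W$ be the affine space obtained from $V'$ by adding a coordinate $y_l$ of degree $-\beta_l$ for each $l\in I'$, and let $p\colon W\to V'$ be the projection.

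	We regard $W$ as a representation of $G_a$, and identify $L_\R/\R e(a)$ with $H_i$. The weights of $W$ are quasi-symmetric by construction, and they span since $\Phi$ is a facet. The image $\nabla$ of $\Phi$ is a translate of the zonotope associated with $W$ in \ref{magic}, and it has no lattice point on its boundary since $\zeta$ is irrational. Thus \ref{magic} applies with $B=B'=G_a$ and the image of $\theta_{j(a)}$.

	The complex $p^\ast(F'|_{V'})$ is built from line bundles in $\nabla$. It is non-zero, because its fiber at the origin is non-zero by minimality. Hence its restriction to $W^{\mathrm{ss}}$ is non-zero, and it remains to show that $p(W^{\mathrm{ss}})\subset U^a$. Suppose $p(w)\notin U^a$. By \ref{open}(\ref{ss}) there is a normal $\kappa$ with $p(w)\in V_\kappa$, $\kappa(e(a))=0$ and $\kappa(\theta_{j(a)})<0$, and $\kappa|_E$ is a non-negative multiple of $\mu_a$. The last property gives $\kappa(-\beta_l)\geq0$ for $l\in I'$. So $\kappa$ is non-negative on the degree of every coordinate which does not vanish at $w$, and $w$ is unstable.
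\end{proof}

\begin{proof}[Proof of \ref{gen}]
	We argue by induction on $j$. Let first $j=j(a)$, so that $\wt_i(F)\subset\la_i(\Si)$ for all $i$ with $b_i\neq a$. Write $e=e(a)$. By \ref{strip} and \eqref{same}, $F$ is the restriction of a minimal bounded complex $\widetilde F$ of $\Z^N$-graded free $S$-modules, the degrees of whose generators map onto a finite set $\Xi\subset\Si+\R e$. We prove that $\Xi\subset\Si$.

	Consider the polyhedron $Q=\Si-\R_{\geq0}e$. It has full dimension, and its facets are parallel to walls. Suppose that $\Xi\not\subset Q$, and let $\tau>0$ be the smallest number with $\Xi\subset Q+\tau e$. Then $\Xi$ meets $\Phi+\tau e$ for some facet $\Phi$ of $Q$ whose outward normal $\kappa$ satisfies $\kappa(e)>0$. We may take $\kappa=\pm\la_i$ with $b_i\neq a$. The value of $\kappa$ on $\Phi+\tau e$ is
	\[ c=\max\kappa(\Si)+\tau\kappa(e)>\max\kappa(\Si). \]
	The restriction of $\widetilde F$ to $V^{\la_i}$ splits according to the value of $\kappa$ on the generators. The summand for the value $c$ is a non-zero minimal complex with generators in $\Phi+\tau e$. By \ref{facet} it is non-zero on $U^a\cap V^{\la_i}$, which contradicts $\wt_i(F)\subset\la_i(\Si)$.

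	Therefore $\Xi\subset\Si-\R_{\geq0}e$. The same argument gives $\Xi\subset\Si+\R_{\geq0}e$, as the proof of \ref{facet} applies without change to the facets of this polyhedron. By convexity the intersection of the two polyhedra is $\Si$. This settles the case $j=j(a)$.

	Now let $j>j(a)$. By \ref{open}(\ref{KN}) we can apply \ref{window} with $J=\la_j(\Si)$, so $F$ extends to an object $F_1\in\tD(U^a_{j-1})$ with $\wt_j(F_1)\subset\la_j(\Si)$. If $i>j$ or $b_i<a$, then $\wt_i(F_1)=\wt_i(F)$ by \ref{open}(\ref{fixed}). Thus $F_1$ lies in $\T_{U^a_{j-1}}(\Si)$ by induction, and we conclude by restricting to $U^a_j$.
\end{proof}

\section{Tilting objects and non-commutative crepant resolutions}
We now prove the main theorem. Recall the polytope $\De$ from \eqref{Delta}.

\begin{Thm}\label{main}
In \ref{setup}, suppose that the defect is at most $2$. Then there is $\theta\in L_\R$ on no wall such that $\X=\X_\theta$ has the following properties.
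\begin{enumerate}
\item $P_\De$ is a direct summand of a tilting object $T\in\Db(\coh\X)$.
\item If $\zeta$ is chosen close to $0$, then $\cO_\X$ is a direct summand of $T$. The module $M=\Hom_\X(\cO_\X,T)$ is then maximal Cohen-Macaulay and contains $R$ as a direct summand, and $\La=\End_R(M)$ is an NCCR of $R$.
\item In the situation of {\rm(2)} we have $\La\simeq\End_\X(T)$ and $\Db(\coh\X)\simeq\Db(\md\La)$.
\end{enumerate}
\end{Thm}

In view of \ref{crit}, what we have to construct is the following filtration.
\begin{Thm}\label{filt}
Under \ref{ass}, put $U=V^{\mathrm{ss}}(\theta_m)$. There are polytopes $\De=\De^0\subset\De^1\subset\cdots$ such that the categories $\C_n=\T_U(\De^n)$ and $\C_{-1}=0$ satisfy the following.
\begin{enumerate}
\item $P_{\De^n}$ is a silting object of $\C_n/\C_{n-1}$ for each $n\geq0$.
\item The union of the $\C_n$ is $\D(U)$.
\end{enumerate}
\end{Thm}
Until the end of its proof we assume \ref{ass} and keep the notation of Section \ref{zono}.

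\subsection{A growing family of polytopes}
We start by computing the widths of the zonotopes $\Si(a,t)$. For $b,s\in\R$ and $a\in A$ put
\[ f(b)=-\frac12\sum_lh_l|b-a_l|,\qquad f_s(b)=f(b)-sb,\qquad\sigma(a)=\frac12\sum_lh_l\sgn(a_l-a)-\frac12\sum_{a_l=a}|h_l|, \]
where $\sgn(0)=0$. The function $f$ is piecewise linear with break points in $A$, and its right derivative at $a\in A$ satisfies
\begin{equation}\label{slope}
f'_+(a)=\frac12\sum_lh_l\sgn(a_l-a)-\frac12\sum_{a_l=a}h_l\geq\sigma(a).
\end{equation}
For $s\geq\sigma(a)$ we write
\[ \Si^a_s=\Si(a,s-\sigma(a)). \]

\begin{Lem}\label{width}
For all $1\leq i\leq m$ we have
\[ |\la_i(\Si^a_s)|=\eta_i+\sgn(b_i-a)\bigl(f_s(a)-f_s(b_i)\bigr). \]
For a normal $\kappa$ vanishing on $E$ we have $|\kappa(\Si^a_s)|=\eta_\kappa$.
\end{Lem}
\begin{proof}
	For any normal $\kappa$, a weight outside $E$ contributes $\frac12|\kappa(\beta_l)|$ both to $|\kappa(\Si^a_s)|$ and to $\eta_\kappa$. This proves the second assertion. Put $b=b_i$ and $t=s-\sigma(a)$. Since $l\in I(a)$ if and only if $h_l(a_l-a)>0$, we obtain
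	\begin{align*}
	|\la_i(\Si^a_s)|-\eta_i&=\sum_{l\in I(a)}|h_l||b-a_l|-\frac12\sum_l|h_l||b-a_l|+t|b-a|\\
	&=\frac12\sum_lh_l\sgn(a_l-a)|b-a_l|+\Bigl(t-\frac12\sum_{a_l=a}|h_l|\Bigr)|b-a|.
	\end{align*}
	For real numbers $x$ and $y$, a check of the signs gives the identity
	\[ \sgn(y)|x-y|=\sgn(x)(|x-y|-|y|)+\sgn(y)|x|+(y-x). \]
	Apply it to $x=b-a$ and $y=a_l-a$, multiply by $\frac12h_l$, and sum over $l$. The terms $y-x$ cancel by \eqref{sum}, so that
	\[ |\la_i(\Si^a_s)|-\eta_i=\sgn(b-a)(f(a)-f(b))+(t+\sigma(a))|b-a|. \]
	As $t+\sigma(a)=s$, this is the desired formula.
\end{proof}

This formula tells us how much room to allow in each direction. For $b\geq0$ put
\[ w_s(b)=\max_{0\leq a\leq b}f_s(a)-f_s(b)=\max_{0\leq a\leq b}\bigl(f(a)-f(b)+s(b-a)\bigr). \]
If the graph of $f|_{[0,\infty)}$ is lit from the left by parallel rays of slope $s$, then $w_s(b)$ is the depth of the shadow at $b$. As a function of $s$, it is continuous, non-negative and non-decreasing, and it is strictly increasing where it is positive. Moreover $w_s=0$ for $s\ll0$, we have $w_s(0)=0$ for all $s$, and $w_s(b)\to\infty$ as $s\to\infty$ for each $b>0$.

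\begin{Def}
For $s\in\R$ let $J_j(s)$ be the closed interval with center $\la_j(\zeta)$ and length $\eta_j+w_s(b_j)$. We define $\De_s$ as the set of $y\in L_\R$ such that
\begin{itemize}
\item $\la_j(y)\in J_j(s)$ for all $1\leq j\leq m$, and
\item $|\kappa(y-\zeta)|\leq\frac12\eta_\kappa$ for all normals $\kappa$ vanishing on $E$.
\end{itemize}
\end{Def}
The $\De_s$ form an increasing family of polytopes. The inequalities which do not change with $s$ are exactly those for the walls containing $e(0)$, and they define $\De+\R e(0)$. Therefore
\begin{equation}\label{ends}
\De_s=\De\ \text{ for }s\ll0,\qquad\bigcup_s\De_s=\De+\R e(0).
\end{equation}

The next lemma is the reason for this definition. In every direction in which $\De_s$ has been widened, it contains a zonotope of full width to which \ref{gen} applies.
\begin{Lem}\label{sun}
Suppose that $w_s(b_j)>0$, and let $a$ be the largest point at which $f_s$ attains its maximum on $[0,b_j]$.
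\begin{enumerate}
\item We have $a\in A$, $j(a)<j$, $s>\sigma(a)$, and $\la_j(\Si^a_s)=J_j(s)$.
\item For every $s'\leq s$ sufficiently close to $s$, we have $\Si^a_{s'}\subset\De_{s'}$ and $|\la_i(\Si^a_{s'})|>\eta_i$ for all $j(a)<i\leq j$.
\end{enumerate}
\end{Lem}
\begin{proof}
	By the choice of $a$ we have $a<b_j$, $w_s(a)=0$, and $f_s(a)>f_s(b)$ for $a<b\leq b_j$.

	(1)  If $a\notin A$, then $a>0$ and $f_s$ is affine near $a$. Having a local maximum at $a$, it is constant near $a$, a contradiction. Thus $a\in A$, and $j(a)<j$ since $a<b_j$. The right derivative of $f_s$ at $a$ is negative, so $s>f'_+(a)\geq\sigma(a)$ by \eqref{slope}. The intervals $\la_j(\Si^a_s)$ and $J_j(s)$ have the same center, and by \ref{width} the same length.

	(2)  For $j(a)<i\leq j$ we have $a<b_i\leq b_j$. So the strict inequalities hold at $s$ by \ref{width}, and hence near $s$. Both $\Si^a_{s'}$ and $\De_{s'}$ are symmetric about $\zeta$. By \ref{width}, the inclusion therefore follows from
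	\[ \sgn(b-a)\bigl(f_{s'}(a)-f_{s'}(b)\bigr)\leq w_{s'}(b)\qquad\text{for all }b\geq0. \]
	For $b\geq a$ this holds by the definition of $w_{s'}(b)$. For $b<a$ the left-hand side is $f_{s'}(b)-f_{s'}(a)\leq w_{s'}(a)\leq w_s(a)=0$.
\end{proof}

\begin{Ex}
The point $a$ in \ref{sun} does vary. Let $L=\Z^2$ and $e(b)=(1,b)$, and take the weights $(-1)^be(b)$ with multiplicity $\binom4b$ for $b=0,\ldots,4$. The values of $f$ at $0,\ldots,4$ are $0,-1,2,-1,0$. The polytope starts to grow at $s=-3$, in the direction of the wall $b_j=3$. For this wall we have $a=2$ when $-3<s\leq1$, and $a=0$ when $s>1$.
\end{Ex}

\subsection{Proofs of \ref{filt} and \ref{main}}
We write $U_j=U^0_j$ for $j(0)\leq j\leq m$, so that $U=U_m$ by \ref{open}(\ref{incl}). For $j>j(0)$ we put
\[ \E_j(s)=\E_{\la_j}(U_{j-1},J_j(s))\subset\D(U_{j-1}). \]
Since $\eta_j\in\la_j(L)$, this category depends only on the set $J_j(s)\cap\la_j(L)$.

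\begin{Def}
A subset $\Om\subset\De_s$ is {\it $s$-saturated} if $\E_j(s)\subset\T_{U_{j-1}}(\Om)$ for all $j>j(0)$.
\end{Def}

Modulo a saturated set, the unstable locus does not affect morphisms between line bundles in $\De_s$.
\begin{Lem}\label{presilt}
If $\Om$ is $s$-saturated, then $P_{\De_s}$ is presilting in $\D(U)/\T_U(\Om)$.
\end{Lem}
\begin{proof}
	We show by induction on $j\geq j(0)$ that $P_{\De_s}$ is presilting in $\D(U_j)/\T_{U_j}(\Om)$. The object $P_{\De_s}$ is a graded projective $S$-module, and $\De_s\subset\De+\R e(0)$. By \ref{strip} it is therefore presilting in $\D(U_{j(0)})$. It contains $P_\Om$ as a direct summand, so the case $j=j(0)$ follows from \ref{IY}.

	Let $j>j(0)$ and put $\D'=\D_{\la_j}(U_{j-1},J_j(s))$. We have $P_{\De_s}\in\D'$ and $\E_j(s)\subset\T_{U_{j-1}}(\Om)\subset\D'$. By \ref{open}(\ref{KN}) and \ref{window}, restriction gives $\D'/\E_j(s)\simeq\D(U_j)$. Dividing both sides by the thick subcategory generated by $P_\Om$, we get
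	\[ \D'/\T_{U_{j-1}}(\Om)\xsimeq\D(U_j)/\T_{U_j}(\Om). \]
	The left-hand side is a full subcategory of $\D(U_{j-1})/\T_{U_{j-1}}(\Om)$, in which $P_{\De_s}$ is presilting by induction.
\end{proof}

Saturated sets are supplied by our zonotopes.
\begin{Lem}\label{sat}
Let $s\in\R$ and $j>j(0)$.
\begin{enumerate}
\item If $w_s(b_j)=0$, then $\E_j(s)=0$.
\item If $w_s(b_j)>0$ and $a$ is as in \ref{sun}, then $\E_j(s)\subset\T_{U_{j-1}}(\Si^a_s)$.
\end{enumerate}
In particular, $\De_s$ is $s$-saturated.
\end{Lem}
\begin{proof}
	(1)  The interval $J_j(s)$ has length $\eta_j$ and irrational end points, so it contains no interval of the form $[\la_j(\chi)-\eta_j,\la_j(\chi)]$.

	(2)  Let $K=K_{\la_j}(\chi)$ be one of the generators of $\E_j(s)$. Choosing a lift of $\chi$ to $\Z^N$, we regard it as an object of $\tD(U^a_{j-1})$. By \eqref{wtK} and \ref{sun}(1) we have $\wt_j(K)\subset J_j(s)=\la_j(\Si^a_s)$. If $i>j$ or $b_i<a$, then $\wt_i(K)$ is empty by \ref{open}(\ref{fixed}), since $K$ vanishes on $U^a_j$. By \ref{sun}(2) we can apply \ref{gen} with $j-1$ in place of $j$, and get $K\in\T_{U^a_{j-1}}(\Si^a_s)$. It remains to restrict to $U_{j-1}\subset U^a_{j-1}$.

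	The last assertion holds since $\Si^a_s\subset\De_s$ by \ref{sun}(2).
\end{proof}

Call $s\in\R$ {\it critical} if for some $j$ an end point of $J_j(s)$ lies in $\la_j(L)$. This requires $w_s(b_j)>0$, since $\zeta$ is irrational. As $\la_j(L)$ is discrete, the properties of $w_s$ show that the critical values form a sequence $s_1<s_2<\cdots$ tending to infinity. Choose $s_0<s_1$ with $w_{s_0}=0$. On each interval $[s_n,s_{n+1})$ with $n\geq0$ the sets $J_j(s)\cap\la_j(L)$ are constant, and hence so is $P_{\De_s}$.

The last step is to see that, at a critical value, saturation costs nothing on $U$.
\begin{Lem}\label{step}
For each $n\geq1$ there is an $s_n$-saturated set $\Om$ such that $\T_U(\Om)=\T_U(\De_{s_{n-1}})$.
\end{Lem}
\begin{proof}
	Put $s=s_n$. Choose $j$ such that an end point of $J_j(s)$ lies in $\la_j(L)$, and let $a$ be as in \ref{sun}. The length of $J_j(s)$ lies in $\Q+(b_j-a)s$. Hence $\la_j(\zeta)+cs\in\Q$ for some non-zero $c\in\Q$. It follows that
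	\begin{equation}\label{irr}
	\la_i(\zeta)+c's\notin\Q\qquad\text{for all $i\neq j$ and $c'\in\Q$.}
	\end{equation}
	Indeed, otherwise the rational form $c\la_i-c'\la_j$, which is non-zero as $H_i\neq H_j$, would take a rational value at $\zeta$.

	For $i\neq j$, the end points of both $J_i(s)$ and $\la_i(\Si^a_s)$ lie in $\la_i(\zeta)+\Q s+\Q$, by \ref{sun} and \ref{width}. They are irrational by \eqref{irr}. We can therefore choose $s'$ with $s_{n-1}<s'<s$ and $s'>\sigma(a)$, so close to $s$ that \ref{sun}(2) holds and that for all $i\neq j$ we have
	\begin{equation}\label{nojump}
	J_i(s')\cap\la_i(L)=J_i(s)\cap\la_i(L),\qquad\la_i(\Si^a_{s'})\cap\la_i(L)=\la_i(\Si^a_s)\cap\la_i(L).
	\end{equation}
	We claim that the following subset of $\De_s$ has the required properties:
	\[ \Om=\De_{s'}\cup\Si^a_s. \]

	For $i>j(0)$ with $i\neq j$ we have $\E_i(s)=\E_i(s')\subset\T_{U_{i-1}}(\De_{s'})$ by \eqref{nojump} and \ref{sat}. We also have $\E_j(s)\subset\T_{U_{j-1}}(\Si^a_s)$ by \ref{sat}(2). Thus $\Om$ is $s$-saturated.

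	Now let $\chi\in L$ lie in $\Si^a_s$. By \eqref{nojump} we have $\la_i(\chi)\in\la_i(\Si^a_{s'})$ for all $i\neq j$. On $U^a_j$, the criterion \ref{gen} imposes no condition on $\wt_j$. By \ref{sun}(2) it therefore applies to the zonotope $\Si^a_{s'}$ and to any lift of $P_\chi$, and gives $P_\chi\in\T_{U^a_j}(\Si^a_{s'})$. Restricting to $U\subset U^a_j$ and using $\Si^a_{s'}\subset\De_{s'}$, we obtain $P_\chi\in\T_U(\De_{s'})$. We conclude that $\T_U(\Om)=\T_U(\De_{s'})=\T_U(\De_{s_{n-1}})$.
\end{proof}

\begin{proof}[Proof of \ref{filt}]
	Put $\De^n=\De_{s_n}$, so that $\De^0=\De$.

	(1)  The empty set is $s_0$-saturated by \ref{sat}(1), so $P_\De$ is presilting in $\D(U)$ by \ref{presilt}. For $n\geq1$, we see from \ref{step} and \ref{presilt} that $P_{\De^n}$ is presilting in $\D(U)/\C_{n-1}$. In either case $P_{\De^n}$ generates the full subcategory $\C_n/\C_{n-1}$.

	(2)  By \eqref{ends} the union is $\T_U(\De+\R e(0))$. By \ref{strip} it contains the restriction of every object of $\D(U^0)$, in particular every $P_\chi$. Hence it equals $\D(U)$.
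\end{proof}

\begin{proof}[Proof of \ref{main}]
	The sums of the weights on the unbalanced lines are non-zero and add up to $0$, so the defect is not $1$. Suppose that it is $0$, and take any $\theta$ on no wall. Then $P_\De$ is tilting on $\X_\theta$, by \ref{magic} applied to $G$ and its identity component. In this case we apply \ref{crit} with $\C_0=\Db(\coh\X_\theta)$. If the defect is $2$, we take $\theta=\theta_m$ and apply \ref{crit} to the filtration in \ref{filt}.

	In both cases we obtain (1). If $\zeta$ is close to $0$, then $0\in\De$, so $\cO_\X$ is a direct summand of $P_\De$. Now (2) and (3) follow from \ref{crit}(2)(3).
\end{proof}

\begin{Rem}
\begin{enumerate}
\item Since the weights add up to $0$, the stacks $\X_\theta$ for different $\theta$ on no wall are derived equivalent by wall crossing \cite{HL,BFK}. So all of them have tilting objects and are derived equivalent to $\La$.
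\item The object $T$ is constructed as a complex, and we do not claim that it is a vector bundle. Its derived global sections form a module by duality.
\end{enumerate}
\end{Rem}

\subsection{Consequences and an example}
\begin{Cor}\label{rank2}
Every Gorenstein toric singularity $R$ with $\rank\Cl(R)\leq2$ has an NCCR. It can be chosen of the form $\End_R(M)$, where $M$ is maximal Cohen-Macaulay and contains $R$ as a direct summand.
\end{Cor}
\begin{proof}
	Apply \ref{main} to the Cox ring of $R$. The defect is at most $\dim L_\R=\rank\Cl(R)$.
\end{proof}

Recall that a maximal Cohen-Macaulay module $M$ is {\it $n$-cluster tilting} if $\add M$ consists exactly of the maximal Cohen-Macaulay modules $X$ with $\Ext^i(M,X)=0$ for $0<i<n$, and also exactly of those with $\Ext^i(X,M)=0$ for $0<i<n$.
\begin{Cor}\label{ct}
Let $R$ be a Gorenstein toric isolated singularity of dimension $d\geq3$ with $\rank\Cl(R)\leq2$, and let $\widehat R$ be its completion at the torus fixed point. Then the completion $\widehat M$ of the module in \ref{rank2} is $(d-1)$-cluster tilting in $\CM\widehat R$ and in $\sg\widehat R$.
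\end{Cor}
\begin{proof}
	The module $\widehat M$ is a maximal Cohen-Macaulay generator which gives an NCCR of $\widehat R$. Over a complete Gorenstein isolated singularity of dimension $d\geq3$, such modules are $(d-1)$-cluster tilting by \cite[Theorem 5.2.1]{Iy07}. The category $\sg\widehat R$ is the stable category of $\CM\widehat R$, so the second assertion follows.
\end{proof}

We finish by running the construction on the singularity which has no NCCR given by divisorial ideals.
\begin{Ex}
Let $L=\Z^2$, with the weights
\[ (3,0),\quad(-1,0),\quad(1,1),\quad(-3,-3),\quad(0,3),\quad(0,-1) \]
from \cite[\S10.1]{SV17}. We can take $e(b)=(1-b,b)$. There are three walls, with $b_j=0,\frac12,1$, and the values of $f$ at these points are $0,-1,0$. Thus $w_s(\frac12)=\max(0,1+\frac s2)$ and $w_s(1)=\max(0,s)$. Let $\zeta=(\zeta_1,\zeta_2)$ be small with $\zeta_1>\zeta_2>0$, and put $\varepsilon=\zeta_1-\zeta_2$. Then $\De_s$ consists of the points $(x,y)$ with
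\[ |y-\zeta_2|\leq2,\qquad|x-y-\varepsilon|\leq2+w_s(\tfrac12),\qquad|x-\zeta_1|\leq2+\tfrac12w_s(1). \]
The initial hexagon $\De$ has $12$ lattice points, namely those with $x,y,x-y\in\{-1,0,1,2\}$. In \ref{sun} we always have $a=0$. For $s\geq-2$ the zonotope $\Si^0_s$ is given by the first two inequalities together with $|x-\zeta_1|\leq2+\frac s2$.
\begin{itemize}
\item At $s_1=-2+2\varepsilon$ the points $(0,2)$ and $(-1,1)$ enter $\De_s$. The first lies in $\Si^0_{s_1}$ and the second does not. So $P_{(0,2)}\in\C_0$, and $P_{(-1,1)}$ is a silting object of $\C_1/\C_0$.
\item At $s_2=-2\varepsilon$ the point $(2,-1)$ enters. It lies in $\Si^0_{s_2}$, so $\C_2=\C_1$.
\item The remaining critical values are positive, and $\De_s=\Si^0_s$ for $s\geq0$. So the filtration does not grow any further.
\end{itemize}
We obtain a tilting object $T=P_\De\oplus T'$, where $T'$ is the lift of $P_{(-1,1)}$ given by silting reduction. The shape of the answer, twelve divisorial ideals and one further module, agrees with that of the NCCR found in \cite{SV20a}.
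\end{Ex}

\begin{thebibliography}{SV20b}
\bibitem[AI]{AI} T. Aihara and O. Iyama, {\it Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.
\bibitem[BFK]{BFK} M. Ballard, D. Favero, and L. Katzarkov, {\it Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019), 235--303.
\bibitem[BH]{BH} L. Borisov and Z. Hua, {\it On the conjecture of King for smooth toric Deligne-Mumford stacks}, Adv. Math. 221 (2009), 277--301.
\bibitem[Br]{Br} N. Broomhead, {\it Dimer models and Calabi-Yau algebras}, Mem. Amer. Math. Soc. 215 (2012), no. 1011.
\bibitem[CLS]{CLS} D. Cox, J. Little, and H. Schenck, {\it Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem[HL]{HL} D. Halpern-Leistner, {\it The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.
\bibitem[HS]{HS} D. Halpern-Leistner and S. V Sam, {\it Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020), 735--773.
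\bibitem[Ha]{Ha} N. Hanihara, {\it Higher hereditary algebras and Calabi-Yau algebras arising from some toric singularities}, arXiv:2412.19040.
\bibitem[HaN]{HaN} N. Hanihara and Y. Nakajima, {\it Non-commutative crepant resolutions via higher rank vector bundles}, arXiv:2611.35649.
\bibitem[HiN]{HiN} A. Higashitani and Y. Nakajima, {\it Conic divisorial ideals of Hibi rings and their applications to non-commutative crepant resolutions}, Selecta Math. (N.S.) 25 (2019), Paper No. 78.
\bibitem[IU]{IU} A. Ishii and K. Ueda, {\it Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015), 3405--3466.
\bibitem[Iy]{Iy07} O. Iyama, {\it Auslander correspondence}, Adv. Math. 210 (2007), 51--82.
\bibitem[IY]{IY} O. Iyama and D. Yang, {\it Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.
\bibitem[MS]{MS} A. Malter and A. Sheshmani, {\it Non-commutative crepant resolutions for (almost) simplicial toric algebras}, arXiv:2602.21802.
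\bibitem[Na]{Na} Y. Nakajima, {\it Non-commutative crepant resolutions of Hibi rings with small class group}, J. Pure Appl. Algebra 223 (2019), 3461--3484.
\bibitem[Ne]{Ne} A. Neeman, {\it The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.
\bibitem[Ni]{Ni} F. Nironi, {\it Grothendieck duality for Deligne-Mumford stacks}, arXiv:0811.1955.
\bibitem[Ri]{Ri} F. Riesz, {\it Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood}, J. London Math. Soc. 7 (1932), 10--13.
\bibitem[SV17]{SV17} \v{S}. \v{S}penko and M. Van den Bergh, {\it Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. 210 (2017), 3--67.
\bibitem[SV20a]{SV20a} \v{S}. \v{S}penko and M. Van den Bergh, {\it Non-commutative crepant resolutions for some toric singularities I}, Int. Math. Res. Not. IMRN (2020), 8120--8138.
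\bibitem[SV20b]{SV20b} \v{S}. \v{S}penko and M. Van den Bergh, {\it Non-commutative crepant resolutions for some toric singularities II}, J. Noncommut. Geom. 14 (2020), 73--103.
\bibitem[To]{To} R. Tomonaga, {\it Non-commutative crepant resolutions of toric singularities with divisor class group of rank one}, arXiv:2510.26252.
\bibitem[V04]{V04} M. Van den Bergh, {\it Non-commutative crepant resolutions}, The legacy of Niels Henrik Abel, Springer, Berlin, 2004, 749--770.
\bibitem[V23]{V23} M. Van den Bergh, {\it Noncommutative crepant resolutions, an overview}, Proceedings of the International Congress of Mathematicians 2022, Vol. 2, EMS Press, 2023.
\end{thebibliography}

\end{document}
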